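# When Mixing Meets Covering: The Hardness Threshold for the Covering Radius of Binary Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines, up to the exponent, how far NP-hardness of approximation extends for the covering radius of a binary linear code. For codes of length $n$, the problem is known to be easy within a factor $\log n$, and hard within $\Omega(\log\log n)$ under slightly superpolynomial reductions. We prove that a factor $(\log\log n)^{O(1)}$ already places it in $\mathsf{AM}\cap\mathsf{coAM}$, so NP-hardness at this factor would collapse the polynomial hierarchy. We view the covering radius as the value of a Stackelberg game and replace the follower by players who randomize independently. We show that this convexification loses only a factor $(\log\log n)^{O(1)}$. We then solve the convexified game by adding profitable deviations, using an oracle that compares entropies.

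## 1 Introduction

Many parameters of discrete structures are values of two-round games: one side poses a challenge, and the other answers with a combinatorial choice. Such values are hard to certify because the answers form a large non-convex set. For games among Stackelberg players, Carvalho, Dragotto, Feijoo, Lodi and Sankaranarayanan [7] overcome this difficulty in two steps. They convexify the choices by passing to mixed strategies, and they enlarge a candidate solution until no unilateral deviation is profitable.

We take a loosely similar mixed-strategy view of a question in coding theory. Guruswami, Micciancio and Regev [13] approximated the covering radius of a linear code within $\log n$ in polynomial time. They also proved that some factor $\Omega(\log\log n)$ is out of reach unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log\log\log n)})$. Their work leaves open where, in this exponentially wide range, NP-hardness ends.

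**The Game.** Fix a parity-check matrix. We compare two games.

1. In the *covering game*, a leader names a syndrome and a follower writes it as a sum of as few columns as possible. The value is the covering radius.
2. In the *convexified game*, several players each pick a mixed strategy over the columns. They draw independently, and their common payoff is the entropy of the sum.

The follower can correlate its columns arbitrarily, while the players cannot. Our main task is to show that correlation is worth little.

**Example 1.** The identity matrix of order $r$ has covering radius $r$. A direct sum of $r/k$ Hamming codes of redundancy $k$ has covering radius $r/k$. The convexified game separates the two. For the Hamming codes, one player per block makes the sum uniform. For the identity, flipping each coordinate with probability $1/4$ leaves $\Omega(r)$ bits of entropy missing, and each additional player supplies only $O(1)$ bits.

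### Primary Contributions

1. We show that approximating the covering radius of a binary linear code within $(\log\log n)^{O(1)}$ is in $\mathsf{AM}\cap\mathsf{coAM}$ (Theorem 1). Under standard assumptions, the hardness factor of [13] is therefore optimal up to a polynomial.
2. We prove that if the covering radius is at most $m$, then $m(\log\log n)^{O(1)}$ independent players can bring the entropy within $9m$ bits of its maximum (Theorem 2).
3. We give a deterministic polynomial-time algorithm that attains this approximation factor with an oracle for comparing entropies (Algorithm 1).

Section 2 reviews earlier work and Section 3 fixes the definitions. Section 4 states the results and proves the convexification theorem. Section 5 presents the algorithm, and Section 6 concludes. The Supplementary Material proves two entropy propositions.

## 2 Literature Review

**Complexity.** McLoughlin [16] proved that computing the covering radius of a binary linear code is $\Pi_2^p$-complete. The closest work to ours is [13]. Besides the two bounds above, it shows that every constant factor is NP-hard, that some constant factor is $\Pi_2^p$-hard, and that the factor 2 is in $\mathsf{AM}$. Battaglioni and Marinelli [4] recently studied hardness for LDPC codes. We know of no earlier barrier to NP-hardness at a factor such as $\sqrt{\log n}$.

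For lattices, recent hardness results are due to Bennett and Ly [5] and Vallentin [22]. Interactive proofs as barriers to hardness go back to Goldreich and Goldwasser [10], and short lower-bound certificates for lattice covering radii appear in [9, 19].

**Convexification.** In [7], payoffs are linear in each player's strategy, so convexification is exact. Here it is only approximate, and bounding the loss takes most of the paper. Algorithm 1 resembles the deviation-driven inner approximation of [7] and uses the usual greedy analysis for submodular functions [17].

**Entropy and Sumsets.** Our main external tool is the entropic polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [12]. Claim 1 adapts their four-copy argument and the entropic Balog–Szemerédi–Gowers lemma [21]. The two operations we iterate are those of Arıkan's polarization [2].

As we recall it, a preprint of Cohen [8] on moderate doubling proves a qualitative form of Claim 3, also by an induction over sums and fibres. We prove the quantitative form that we need. Proposition 2 is an approximate Bogolyubov-type statement in the spirit of [12, 20]. Lemma 1 uses the conditioning technique of [18] and Marton's coupling [15].

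## 3 Definitions and Background

Logarithms are in base 2. All random variables take finitely many values, and all vector spaces are finite-dimensional over $\mathbb F_2$. Implied constants are absolute.

### 3.1 Covering Games

Let $M\in\mathbb F_2^{r\times n}$ have rank $r$, with $n\ge16$. Let $S$ consist of $0$ and the columns of $M$. Write $kS$ for the set of sums of $k$ elements of $S$. The *covering radius* $\rho$ of the code $\ker M$ is the least $k$ with $kS=\mathbb F_2^r$. Put $\ell=\lceil\log(n+1)\rceil$, so that $|S|\le2^\ell$.

**Definition 1 ($\mathrm{GapCRP}_\gamma$).** Given $M$ and an integer $1\le m\le n$, distinguish $\rho\le m$ (YES) from $\rho>\gamma(n)m$ (NO).

### 3.2 Entropy

We write $X^{(j)}$ for the sum of $2^j$ independent copies of $X$. For a subspace $V$, put
$$d(X)=H(X^{(1)})-H(X),\qquad \operatorname{def}(X;V)=\dim V-H(X\mid X\bmod V)\ge0 .$$
Independent $A,B,C$ satisfy $H(A+B)\ge H(A)$ and the Kaimanovich–Vershik inequality [14]
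$$H(A+B+C)-H(A+B)\le H(A+C)-H(A).\tag{1}$$

Let $d[A;B]=H(A'+B')-\frac12H(A)-\frac12H(B)$, where $A',B'$ are independent copies of $A,B$.

**Theorem ([12, Theorem 1.8]).** *For any random variables $A,B$ in $\mathbb F_2^q$, there is a subspace $W$ whose uniform variable $U_W$ satisfies $d[A;U_W]+d[B;U_W]\le11\,d[A;B]$.*

We have $d[A;U_W]=H(A\bmod W)+\frac12(\dim W-H(A))$ and $d[A;U_W]\ge\frac12|\dim W-H(A)|$. Taking $B=A$ therefore gives a subspace $W$ with
$$H(A\bmod W)\le12\,d(A),\qquad|\dim W-H(A)|\le12\,d(A).\tag{2}$$

### 3.3 Comparing Entropies

In the problem *Entropy Difference* (ED), two circuits sample variables $A$ and $B$. The task is to distinguish $H(A)\ge H(B)+1$ from $H(B)\ge H(A)+1$. This problem is complete for statistical zero knowledge [11] and lies in $\mathsf{AM}$ [1].

Taking independent copies and appending uniform bits reduces to ED any comparison of $H(A)-H(B)$ with a threshold, provided the gap is inverse-polynomial. Binary search with an ED oracle thus estimates entropies to inverse-polynomial accuracy, whatever the oracle answers outside its promise.

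## 4 Limits on the Hardness of Covering

We first state the results.

**Theorem 1.** *There is an absolute constant $C$ such that, for $\gamma=(\log\log n)^C$, the problem $\mathrm{GapCRP}_\gamma$*

*(i) is solvable in deterministic polynomial time with an ED oracle, and*

*(ii) belongs to $\mathsf{AM}\cap\mathsf{coAM}$.*

**Corollary 1.** *For this $\gamma$, the problem $\mathrm{GapCRP}_\gamma$ is not NP-hard under polynomial-time many-one reductions unless the polynomial hierarchy collapses.*

**Theorem 2.** *There is an absolute integer $C_0\ge1$ with the following property. Let $t=m\lceil\log\ell\rceil^{C_0}$. If $\rho\le m$, there are independent $S$-valued variables $X_1,\dots,X_t$ with*
$$H(X_1+\dots+X_t)\ge r-9m .$$

*Proof of Corollary 1.* By Theorem 1(ii), such a reduction would give $\mathsf{coNP}\subseteq\mathsf{AM}$, which collapses the hierarchy [6]. ∎

Similarly, a reduction running in time $n^{O(\log\log\log n)}$, as in [13], would give $\mathsf{coNP}$ Arthur–Merlin protocols with that running time.

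Theorem 1 is proved in Section 5. Theorem 2 rests on two propositions, whose proofs are in the Supplementary Material. The first says that, modulo a small subspace, entropy grows almost linearly under independent sums. The second says that a few sums fill a subspace that is already nearly full, after a small loss of dimension.

**Proposition 1.** *Let $N\ge0$ and $E=H(X^{(N)})$. There is a subspace $V$ with $\dim V=O(E)$ and*
$$H(X\bmod V)\le(N+1)^{1728}\,2^{-N}E .$$

**Proposition 2.** *There is an absolute constant $C_1\ge1$ with the following property. Let $0<\delta\le1/2$ and $\operatorname{def}(X;V)\le D$. There are a subspace $W\subseteq V$ and an integer $i\ge0$ such that*
$$\dim(V/W)\le C_1D,\qquad\operatorname{def}(X^{(i)};W)\le\delta D,\qquad2^i\le2(\log(1/\delta))^{3600}.$$

We start with a multiplicative comparison between correlated and independent choices.

**Lemma 1.** *Let $S$ be a subset of a vector space, with $0\in S$ and $|S|\le2^\ell$. Let $h$ be the largest entropy of a sum of $m$ independent, identically distributed elements of $S$. Then $\log|mS|\le4m+K_0h$, where $1\le K_0=(\log\ell)^{O(1)}$.*

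*Proof.* Let $Z$ be uniform on $mS$. Fix a representation of each element of $mS$ and permute its terms at random. This gives an exchangeable sequence $s_1,\dots,s_m$ with sum $Z$. The numbers $g_j=H(s_{j+1}\mid s_1,\dots,s_j)$ are nonincreasing and lie in $[0,\ell]$.

*Conditioning.* If $m<\ell^4$, take $k=1$ and $a=0$. Otherwise take $k=\lfloor m/\ell^4\rfloor$, and choose $a\in\{0,k,\dots,(\ell^3-1)k\}$ to minimize $g_a-g_{a+k-1}$. These $\ell^3$ differences sum to at most $\ell$. In both cases,
$$g_a-g_{a+k-1}\le\ell^{-2},\qquad(a+k-1)\ell\le m,\qquad m/k\le2\ell^4 .$$
Let $P=(s_1,\dots,s_a)$, and let $\mu_P$ be the common conditional law of each remaining term.

*Coupling.* For $1\le j\le k$, the expected relative entropy of the law of $s_{a+j}$ given all earlier terms, with respect to $\mu_P$, equals $g_a-g_{a+j-1}\le\ell^{-2}$. By Pinsker's inequality, the expected total variation distance is at most $1/\ell$.

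Successive maximal couplings therefore give $s'_1,\dots,s'_k$ that, given $P$, are independent with law $\mu_P$, and that satisfy $\Pr[s'_j\ne s_{a+j}]\le1/\ell$. In particular,
$$H(s'_j+s_{a+j})\le1+2\ell/\ell=3 .$$

*Summing the blocks.* Choose $N$ with $2^N\le m/k<2^{N+1}$. For each value of $P$, apply Proposition 1 to $s'_1+\dots+s'_k$. Since $2^Nk\le m$, we have $E\le h$. We obtain subspaces $V_P$ of dimension $O(h)$ with
$$H(s_{a+1}+\dots+s_{a+k}\bmod V_P\mid P)\le(N+1)^{1728}2^{-N}h+3k .$$
By exchangeability, the same bound holds for any $k$ terms outside $P$. Split those terms into at most $m/k$ blocks of size $k$ and fewer than $k$ leftovers. Then
$$\begin{aligned}H(Z)&\le H(P)+\mathbb E\dim V_P+H(Z\bmod V_P\mid P)\\&\le(a+k-1)\ell+O(h)+2(N+1)^{1728}h+3m .\end{aligned}$$
As $N\le1+4\log\ell$, the lemma follows. ∎

*Proof of Theorem 2.* From $2^r\le|S|^m$ we get $r\le m\ell$. We construct subspaces $0=V_0\subset V_1\subset\cdots$ and independent variables $Z_0,Z_1,\dots$, stopping once the codimension is below $8m$. Each $Z_a$ is a sum of $m(\log\ell)^{O(1)}$ independent elements of $S$. Writing $n_a=\dim(V_{a+1}/V_a)$, we will ensure that
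$$n_a\ge\frac{\operatorname{codim}V_a}{4K_0},\qquad H(Z_a\bmod V_a\mid Z_a\bmod V_{a+1})\ge\Bigl(1-\frac1\ell\Bigr)n_a .\tag{3}$$

*One round.* Suppose that $Q=\mathbb F_2^r/V_a$ has dimension $q\ge8m$. The image of $mS$ is all of $Q$. Lemma 1, applied to the image of $S$, gives a sum $X$ of $m$ independent elements of that image with $H(X)\ge q/(2K_0)$.

Put $\varepsilon=1/(100C_1)$. The entropies $H(X^{(j)})$ are nondecreasing and at most $q$. Hence some $j\le\log(2K_0)/\log(1+\varepsilon)$ satisfies $d(X^{(j)})\le\varepsilon b$, where $b=H(X^{(j)})\ge q/(2K_0)$. By (2), there is a subspace $V\subseteq Q$ with
$$\dim V\ge(1-12\varepsilon)b,\qquad\operatorname{def}(X^{(j)};V)\le24\varepsilon b .$$
Proposition 2 with $\delta=1/\ell$ gives $W\subseteq V$ and $i$ such that
$$\dim W\ge(1-12\varepsilon-24\varepsilon C_1)b\ge b/2,\qquad\operatorname{def}(X^{(j+i)};W)\le24\varepsilon b/\ell\le(\dim W)/\ell .$$
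Let $V_{a+1}$ be the preimage of $W$, and obtain $Z_a$ by lifting the summands of $X^{(j+i)}$ to $S$. Then (3) holds, and $2^{j+i}=(\log\ell)^{O(1)}$.

*Combining the rounds.* By (3) and $r\le m\ell$, there are at most $4K_0\ln\ell+1$ rounds. Let $Z=\sum_aZ_a$. The chain rule gives
$$H(Z)\ge\sum_aH(Z\bmod V_a\mid Z\bmod V_{a+1}).$$
In the term with index $a$, condition further on all $Z_{a'}$ with $a'\ne a$. This can only decrease the term, and it leaves the entropy in (3). Hence
$$H(Z)\ge(1-1/\ell)(r-8m)\ge r-9m .$$
For a sufficiently large $C_0$, the sum $Z$ has at most $t$ summands. Pad it with zeros. ∎

## 5 The Deviation Algorithm

We now solve the convexified game approximately. Let $t$ be as in Theorem 2, and put $p=2^{-\ell}$. A list $L=(\sigma_1,\dots,\sigma_N)$ of elements of $S$, with repetitions allowed, defines
$$Y_L=\sum_i\xi_i\sigma_i ,$$
where the $\xi_i$ are independent bits equal to 1 with probability $p$. A circuit of size polynomial in $n$ and $N$ samples $Y_L$ exactly. The *deficit* of $L$ and the *gain* from appending $s\in S$ are
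$$D(L)=r-H(Y_L),\qquad g_L(s)=\frac{H(Y_{(L,s)})-H(Y_L)}{p}.$$

The next lemma shows that these $|S|$ deviations control all independent strategies. The one after it shows that a small deficit forces a small covering radius.

**Lemma 2.** *If $g_L(s)\le\kappa$ for all $s\in S$, then any independent $S$-valued $X_1,\dots,X_t$ satisfy*
$$H(X_1+\dots+X_t)\le H(Y_L)+t(\kappa+1).$$

*Proof.* Let $P_s$ be the law of $Y_L+s$, and put $M_s=(1-p)P_0+pP_s$. With a fresh bit $\xi$,
$$p\,g_L(s)=I(\xi;Y_L+\xi s)\ge p\,\mathrm{KL}(P_s\|M_s).$$
Since $p|S|\le1$, the distribution $R=(P_0+p\sum_{s\in S}P_s)/(1+p|S|)$ satisfies $R\ge M_s/2$ for every $s$. Thus $\mathrm{KL}(P_s\|R)\le\kappa+1$. Taking the $X_i$ independent of $Y_L$, we get
$$H(Y_L+X_i)-H(Y_L)=I(X_i;Y_L+X_i)\le\mathbb E\,\mathrm{KL}(P_{X_i}\|R)\le\kappa+1 .$$
Now add the $X_i$ to $Y_L$ one at a time and use (1). ∎

**Lemma 3.** *If $p|L|\le T$, then $\rho\le\max\{16T,\ 12(D(L)+1)\}$.*

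*Proof.* Put $k=\lfloor2T\rfloor$ and $\Delta=r-\log|kS|$. By Markov's inequality, $Y_L\in kS$ with probability at least $1/2$. Conditioning on whether this happens gives $D(L)\ge\Delta/2-1$.

If $\rho<8k$, we are done. Otherwise we use a standard packing argument. Take a shortest representation $s_1+\dots+s_\rho$ of a syndrome that needs $\rho$ columns. Every subsum of $i$ terms then needs exactly $i$ columns.

By Gilbert's bound, there are at least $2^{\rho/6}$ subsets of $\{1,\dots,\rho\}$ whose pairwise symmetric differences have size greater than $\rho/4\ge2k$. The translates of $kS$ by the corresponding subsums are disjoint. Hence $\rho\le6\Delta\le12(D(L)+1)$. ∎

**Algorithm 1: Deviation Algorithm**

1. If $r>m\ell$, return NO. Otherwise let $L$ be empty.
2. Using the oracle, compute $\hat D$ and $\hat g(s)$, for all $s\in S$, within additive error 1 of $D(L)$ and $g_L(s)$.
3. If $\hat D\le20t$, return YES.
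4. If some $s$ has $\hat g(s)\ge\hat D/(4t)$, append $s$ to $L$ and go to Step 2.
5. Return NO.

*Proof of Theorem 1.* Call $(L,\hat D)$ a *refutation* if
$$\hat D\ge20t,\qquad D(L)\ge\hat D-1,\qquad g_L(s)\le\frac{\hat D}{4t}+1\quad\text{for all }s\in S.$$
Given a refutation, Lemma 2 bounds the entropy of any sum of $t$ independent elements of $S$ by
$$r-\hat D+1+\hat D/4+2t\le r-12t<r-9m .$$
By Theorem 2, a refutation therefore implies $\rho>m$.

**Proof of Statement (i).** Step 1 returns NO only when $|S|^m<2^r$, and Step 5 is reached only with a refutation. So the answer NO implies $\rho>m$.

When Step 4 appends $s$, we have $\hat D>20t$, and hence
$$g_L(s)\ge\frac{\hat D}{4t}-1\ge\frac{\hat D}{5t}\ge\frac{D(L)}{6t}.$$
Each append thus multiplies the deficit by at most $1-p/(6t)$. The deficit starts at $r\le m\ell$ and exceeds $m$ before every append. Therefore
$$p|L|\le6t\ln\ell+1\le7t\log\ell$$
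throughout, and the algorithm runs in polynomial time.

If the answer is YES, then $D(L)\le20t+1$, and Lemma 3 gives $\rho\le132\,t\log\ell$. This is at most $m(\log\log n)^C$ for a suitable $C$.

**Proof of Statement (ii).** Membership in $\mathsf{AM}$ holds already for the factor 2 [13]. We give a protocol for NO instances. If $r>m\ell$, Arthur accepts.

Otherwise the honest Merlin runs Algorithm 1 with exact values. It ends with a list $L$ such that $D(L)>20t$ and $g_L(s)<D(L)/(4t)$ for all $s$. He sends $L$ and $\hat D=\lfloor D(L)\rfloor$.

Arthur checks that $L$ is a list from $S$ with $p|L|\le7t\log\ell$, and that $20t\le\hat D\le r$. They then run amplified $\mathsf{AM}$ protocols for ED in parallel, to distinguish

- $D(L)\ge\hat D$ from $D(L)<\hat D-1$;
- for each $s$, $g_L(s)\le\hat D/(4t)+1/4$ from $g_L(s)>\hat D/(4t)+1$.

All gaps, measured in entropy, are inverse-polynomial. The honest message satisfies the first alternative in every comparison. If $\rho\le m$, no refutation exists, so any message that passes the checks satisfies the second alternative in some comparison. Arthur then rejects with high probability. The protocol has a constant number of rounds and therefore collapses to $\mathsf{AM}$ [3]. ∎

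## 6 Concluding Remarks

We showed that independent mixed strategies capture the covering radius of a binary linear code within a factor $(\log\log n)^{O(1)}$. Together with [13], this locates the end of NP-hardness at $(\log\log n)^{\Theta(1)}$, with the lower bound under slightly superpolynomial reductions. It also shows that hardness for randomized algorithms at any larger factor would imply that statistical zero knowledge is hard. The results extend to every fixed field of characteristic 2, by letting $S$ contain all scalar multiples of the columns.

Our exponent is very large, and we do not determine whether it can be lowered to 1. We also do not remove the oracle from Algorithm 1 or treat odd characteristic.

## References

1. W. Aiello, J. Håstad. Statistical zero-knowledge languages can be recognized in two rounds. *JCSS* 42, 1991.
2. E. Arıkan. Channel polarization. *IEEE Trans. Inf. Theory* 55, 2009.
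3. L. Babai, S. Moran. Arthur–Merlin games. *JCSS* 36, 1988.
4. M. Battaglioni, F. Marinelli. Hardness and inapproximability of the covering radius for LDPC codes. arXiv:2611.22617.
5. H. Bennett, P. Ly. Hardness of the binary covering radius problem in large $\ell_p$ norms. arXiv:2603.03219.
6. R. Boppana, J. Håstad, S. Zachos. Does co-NP have short interactive proofs? *Inf. Process. Lett.* 25, 1987.
7. M. Carvalho, G. Dragotto, F. Feijoo, A. Lodi, S. Sankaranarayanan. When Nash meets Stackelberg. arXiv:1910.06452.
8. A. Cohen. Preprint on sets of moderate doubling in $\mathbb F_2^n$, 2026. Cited from memory; no proof here relies on it.
9. D. Dadush. Approximating the covering radius and finding dense lattice subspaces. *STOC*, 2019.
10. O. Goldreich, S. Goldwasser. On the limits of nonapproximability of lattice problems. *JCSS* 60, 2000.
11. O. Goldreich, S. Vadhan. Comparing entropies in statistical zero knowledge with applications to the structure of SZK. *CCC*, 1999.
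12. W. T. Gowers, B. Green, F. Manners, T. Tao. On a conjecture of Marton. *Ann. of Math.* 201, 2025.
13. V. Guruswami, D. Micciancio, O. Regev. The complexity of the covering radius problem. *Comput. Complexity* 14, 2005.
14. V. Kaimanovich, A. Vershik. Random walks on discrete groups: boundary and entropy. *Ann. Probab.* 11, 1983.
15. K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inf. Theory* 32, 1986.
16. A. McLoughlin. The complexity of computing the covering radius of a code. *IEEE Trans. Inf. Theory* 30, 1984.
17. G. Nemhauser, L. Wolsey, M. Fisher. An analysis of approximations for maximizing submodular set functions I. *Math. Program.* 14, 1978.
18. P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*, 2012.
19. V. Reis, T. Rothvoss. The subspace flatness conjecture and faster integer programming. *FOCS*, 2023.
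20. T. Sanders. On the Bogolyubov–Ruzsa lemma. *Anal. PDE* 5, 2012.
21. T. Tao. Sumset and inverse sumset theory for Shannon entropy. *Combin. Probab. Comput.* 19, 2010.
22. F. Vallentin. The complexity of computing the covering radius of a Euclidean lattice. arXiv:2609.35027.

# Supplementary Material

Appendix A introduces sources and proves a claim common to both propositions. Appendices B and C prove Propositions 1 and 2.

## A Sources and Their Descendants

A *source* $\mathbf A=(A\mid T)$ on a space $G$ is a $G$-valued variable $A$ with side information $T$. Its entropy is $H(A\mid T)$. Given independent copies $(A_i,T_i)$, its two *children* are
$$\mathbf A^-=(A_1+A_2\mid T_1,T_2),\qquad\mathbf A^+=(A_1\mid A_1+A_2,T_1,T_2).$$
Iterating gives the *descendants* of $\mathbf A$, with $\mathbf A$ itself at depth 0. We write $h,h^-,h^+,h^{-+},\dots$ for the entropies of $\mathbf A,\mathbf A^-,\mathbf A^+,(\mathbf A^-)^+,\dots$. Every source satisfies
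$$h^-+h^+=2h,\qquad h^+\le h\le h^-.$$

Suppose $X$ has no side information. Then a descendant $\omega$ at depth $j$ has the form $(A_\omega\mid T_\omega)$, where $A_\omega$ and the coordinates of $T_\omega$ are linear combinations of $2^j$ independent copies of $X$. By induction on $j$, their coefficient vectors are linearly independent.

Let $u$ be a random value of $(A_1+A_2,T_1,T_2)$, and let $F_u$ have the law of $A_1$ given $u$. Below, $u,w,w',w_1,w_2,\dots$ are independent samples of this kind. The corresponding variables $F$ are independent given their indices. Thus
$$h^{+-}=\mathbb E\,H(F_u+F_w),\qquad h^{++}=\mathbb E\,H(F_w\mid F_u+F_w).$$
Put $I=h^{-+}-h^{+-}$.

**Claim 1.** *We have $I\ge0$. Moreover, there are subspaces $W_{u,w}$ such that each of*
$$\mathbb E\,H(F_u\bmod W_{u,w}),\qquad\mathbb E\,H(F_w\bmod W_{u,w}),\qquad\mathbb E\,\bigl|\dim W_{u,w}-H(F_u+F_w)\bigr|$$
*is at most $36I$.*

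*Proof.* Take four copies of $\mathbf A$. In this proof, condition all entropies on $A_1+A_2+A_3+A_4$ and on $T_1,\dots,T_4$. Put
$$P=A_1+A_2,\qquad Q=A_1+A_3,\qquad R=A_2+A_3=P+Q .$$
By symmetry, all three have entropy $g=h^{-+}$. Conditioning further on $P$ amounts to fixing $(u,w)$, and then $Q$ has the law of $F_u+F_w$. So $H(Q\mid P)=h^{+-}=g-I$, which shows $I\ge0$.

Let $(Q_1,R_1)$ and $(Q_2,R_2)$ be conditionally independent copies of $(Q,R)$ given $(u,w)$. Put $Z=Q_1+R_2=Q_2+R_1$. Submodularity of entropy gives
$$H(Z)+H(Q_1,R_1,Z)\le H(Q_1,Z)+H(R_1,Z).$$
The right side equals $H(Q_1,R_2)+H(R_1,Q_2)\le4g$. On the left,
$$H(Q_1,R_1,Z)=H(P,Q_1,Q_2)=3g-2I .$$
Hence $H(Z)\le g+2I$. Since $Z=Q_1+Q_2+P$, we obtain
$$\mathbb E\,d(F_u+F_w)=H(Q_1+Q_2\mid P)-H(Q\mid P)\le3I .$$
Apply (2) to $F_u+F_w$ for each $(u,w)$. Modulo any subspace, each summand has entropy at most that of the sum. ∎

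## B Proof of Proposition 1

Call a source *$c$-sparse* if $H(A\mid A\bmod W,T)\le(\dim W)/c$ for every subspace $W$. Put $\eta_k=288/(288+k)$.

**Claim 2.** *Let $c\ge k+4$. If all descendants of $\mathbf A$ at depth less than $k$ are $c$-sparse, then $h^+\le\eta_kh$.*

*Proof.* The case $k=0$ is $h^+\le h$. Let $k\ge1$. For any subspace $W$ and any $F,F'$,
$$H(F'\mid F+F')\le H(F\bmod W)+H(F'\mid F'\bmod W),$$
because $F'\bmod W$ is determined by $F+F'$ and $F\bmod W$.

Apply this with $F=F_u$, $F'=F_{w'}$ and $W=W_{u,w}$. The index $w'$ is independent of $W$. Also $\mathbf A^+$ is $c$-sparse, since it only adds side information to $\mathbf A$. Claim 1 and $h^{+-}\le2h^+$ give
$$h^{++}\le36I+\frac{h^{+-}+36I}{c}\le72I+\frac{2h^+}{c}.$$

Write $\eta=\eta_{k-1}$. Since $1/c\le\eta/4$, this yields $I\ge h^{++}/72-\eta h^+/144$. The induction hypothesis for the two children gives $h^{-+}\le\eta h^-$ and $h^{++}\le\eta h^+$. Therefore
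$$2h^+=h^{-+}+h^{++}-I\le\eta h^-+\frac{71}{72}\eta h^++\frac{\eta h^+}{144}=\eta\Bigl(2h-\frac{h^+}{144}\Bigr).$$
Thus $h^+\le h/(\eta^{-1}+1/288)=\eta_kh$. ∎

**Claim 3.** *For every $X$ and $k\ge0$, there is a subspace $V$ with*
$$\dim V\le8^kH(X),\qquad H(X\bmod V)\le\frac{1+\eta_k}{2}\,H(X^{(1)}).$$

*Proof.* For $k=0$, take $V=0$. Otherwise put $c=k+4$ and
$$\Phi(V)=\sum_\omega H\bigl((A_\omega,T_\omega)\bmod V\bigr),$$
where the sum runs over the descendants of $X$ at depth less than $k$, and reduction is coordinatewise. Choose $V$ to minimize $\dim V+c\,\Phi(V)$. Then
$$\dim V\le c\,\Phi(0)\le c\sum_{j<k}4^jH(X)\le8^kH(X).$$

Let $W\supseteq V$. Every term of $\Phi$ weakly decreases from $V$ to $W$. By minimality, each decreases by at most $\dim(W/V)/c$. The decrease of the term for $\omega$ is at least
$$H(A_\omega\bmod V\mid A_\omega\bmod W,\ T_\omega\bmod V).$$
So all descendants of $\bar X=X\bmod V$ at depth less than $k$ are $c$-sparse. Claim 2 now gives
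$$(2-\eta_k)H(\bar X)\le H(\bar X^{(1)})\le H(X^{(1)}).$$
Finally, $1/(2-\eta_k)\le(1+\eta_k)/2$. ∎

*Proof of Proposition 1.* Put $V_0=0$ and $a_0=E$. For $i=1,\dots,N$, apply Claim 3 to $X^{(N-i)}\bmod V_{i-1}$ with $k=\lfloor i/6\rfloor$. Let $V_i$ be the preimage of the resulting subspace, and put $a_i=H(X^{(N-i)}\bmod V_i)$. Since $\eta_{\lfloor i/6\rfloor}\le1728/(i+1)$, we have
$$\dim(V_i/V_{i-1})\le2^{i/2}a_{i-1},\qquad a_i\le\frac12\Bigl(1+\frac{1728}{i+1}\Bigr)a_{i-1}.$$
It follows that $a_i\le(i+1)^{1728}2^{-i}E$ and
$$\dim V_N\le2E\sum_{i\ge1}i^{1728}2^{-i/2}=O(E).$$
Take $V=V_N$. ∎

## C Proof of Proposition 2

For a source on $G$, write $D=\dim G-h$, $D^-=\dim G-h^-$, and so on. Then $D^-+D^+=2D$, $D^-\le D\le D^+$, and $I=D^{+-}-D^{-+}$.

Call the source *$c$-spread* if every subspace $W\subseteq G$ satisfies
$$\operatorname{codim}W-H(A\bmod W\mid T)\le(\operatorname{codim}W)/c .$$
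Throughout, $c$ is a positive integer and $\lambda=288/289$.

**Claim 4.** *If $\mathbf A^+$ is $c$-spread, then $D^-\le144I+4D/c$.*

*Proof.* Write $f_W(F)=\operatorname{codim}W-H(F\bmod W)$. This quantity is nonnegative and weakly increases as $W$ shrinks. Let
$$U_0=G,\qquad U_j=W_{u,w_1}\cap\dots\cap W_{u,w_j},\qquad x_j=\mathbb E\operatorname{codim}U_j .$$
By Claim 1 and subadditivity, $\mathbb E\,H(F_u\bmod U_j)\le36jI$. Also $\mathbb E f_{U_j}(F_u)\le D^+$. Hence, for all $j\le c$,
$$x_j\le B:=D^++36cI .$$

Fix $j<c$, and write $w=w_{j+1}$ and $W=W_{u,w}$. Then
$$\operatorname{codim}U_{j+1}-\operatorname{codim}U_j=\operatorname{codim}W-\operatorname{codim}(W+U_j).$$
Claim 1 gives $\mathbb E\operatorname{codim}W\ge D^{+-}-36I\ge D^--36I$. For the other term,
$$\operatorname{codim}(W+U_j)\le H(F_w\bmod W)+f_{U_j}(F_w).$$
Since $w$ is independent of $U_j$ and $\mathbf A^+$ is $c$-spread, the right side has expectation at most $36I+B/c$. Therefore
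$$x_{j+1}-x_j\ge D^--72I-B/c .$$
Summing over $j<c$ gives $2B\ge c(D^--72I)$. The claim follows because $D^+\le2D$. ∎

**Claim 5.** *If all descendants of $\mathbf A$ at depth at most $k$ are $c$-spread, then $D^-\le(\lambda^k+4/c)D$.*

*Proof.* The case $k=0$ follows from $D^-\le D$. For $k\ge1$, put $\theta=\lambda^{k-1}+4/c$. The induction hypothesis for the two children gives
$$2D^-+I=D^{--}+D^{+-}\le\theta(D^-+D^+)=2\theta D .$$
Multiplying by 144 and using Claim 4, we get $289D^-\le(288\theta+4/c)D$, which is the assertion. ∎

**Claim 6.** *For every $X$, $V$ and $k\ge1$, there is a subspace $V'\subseteq V$ with*
$$\dim(V/V')\le2\cdot8^k\operatorname{def}(X;V),\qquad\operatorname{def}(X^{(1)};V')\le5\lambda^k\operatorname{def}(X;V).$$

*Proof.* Consider a descendant $\omega$ of $X$ at depth $j\le k$, built from the copies $\mathbf X=(X_1,\dots,X_{2^j})$. Complete $(T_\omega,A_\omega)$ to an invertible linear change of variables $(T_\omega,R_\omega)$, where $R_\omega$ has $e_\omega$ coordinates and begins with $A_\omega$. For a subspace $U\subseteq V$, put
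$$\Psi_\omega(U)=e_\omega\dim U-H(R_\omega\mid T_\omega,\ \mathbf X\bmod U)\ge0 .$$
The chain rule gives
$$\Psi_\omega(V)=e_\omega\dim V-H(\mathbf X\mid\mathbf X\bmod V)+H(T_\omega\mid\mathbf X\bmod V)\le2^j\operatorname{def}(X;V).$$

Let $W\subseteq U$. Given $T_\omega$, the variables $\mathbf X\bmod W$ and $R_\omega\bmod W$ determine each other. Hence
$$\begin{aligned}\Psi_\omega(U)-\Psi_\omega(W)&=e_\omega\dim(U/W)-H(R_\omega\bmod W\mid T_\omega,\ \mathbf X\bmod U)\\&\ge\dim(U/W)-H(A_\omega\bmod W\mid T_\omega,\ \mathbf X\bmod U)\ \ge\ 0 .\end{aligned}\tag{4}$$

Put $c=2^k$, and choose $V'\subseteq V$ to minimize $\dim(V/V')+c\sum_\omega\Psi_\omega(V')$. Comparison with $V$ gives
$$\dim(V/V')\le c\sum_{j\le k}4^j\operatorname{def}(X;V)\le2\cdot8^k\operatorname{def}(X;V).$$
By minimality, for $U=V'$ each difference in (4) is at most $\dim(V'/W)/c$.

Regard $(X\mid X\bmod V')$ as a source on $V'$, by subtracting a fixed representative of each coset. Up to known translations, its descendants are $(A_\omega\mid T_\omega,\ \mathbf X\bmod V')$. By (4), those at depth at most $k$ are $c$-spread. Moreover, (4) at depth 0 shows that this source has $D=\operatorname{def}(X;V')\le\operatorname{def}(X;V)$. Claim 5 now gives
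$$\dim V'-H(X_1+X_2\mid X_1\bmod V',\ X_2\bmod V')\le5\lambda^k\operatorname{def}(X;V).$$
Conditioning only on $X_1+X_2\bmod V'$ can only increase the entropy on the left. ∎

*Proof of Proposition 2.* Put $V_0=V$ and $e_0=0$. We maintain the bound $\operatorname{def}(X^{(i)};V_i)\le2^{-e_i}D$. Apply Claim 6 to $X^{(i)}$ and $V_i$ with $k_i=1800+\lfloor e_i/6\rfloor$, and call the result $V_{i+1}$.

Since $\lambda^{288}\le1/2$, we have $5\lambda^k\le2^{-k/600}$ for $k\ge1800$. We may therefore take
$$e_{i+1}=e_i+k_i/600\ge(1+1/3600)e_i+2 .$$
In particular, $e_i\ge2i$, and $e_i^{3600}\ge2^i$ for $i\ge1$. The loss of dimension in step $i$ is
$$\dim(V_i/V_{i+1})\le2\cdot8^{k_i}2^{-e_i}D\le2^{5401-e_i/2}D\le2^{5401-i}D ,$$
so the total loss is at most $C_1D$ with $C_1=2^{5402}$.

Stop at the first $i$ with $e_i\ge\log(1/\delta)$, and put $W=V_i$. Then $\operatorname{def}(X^{(i)};W)\le\delta D$. Either $i=1$, or $2^{i-1}\le e_{i-1}^{3600}<(\log(1/\delta))^{3600}$. In both cases, $2^i\le2(\log(1/\delta))^{3600}$. ∎
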